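\documentclass[10pt,aps,pra,onecolumn]{revtex4-2}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Reaching the exact three-axis Heisenberg limit with the smallest superposition of $s$-spin coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A superposition of two $s$-spin coherent states can reach the Heisenberg limit for a rotation about one known axis. We determine how many coherent states a single probe needs to reach the ultimate precision for the generators $S_x$, $S_y$ and $S_z$ jointly. With $N=2s$, the figure of merit is the quantum Fisher information along the least sensitive axis. Its optimum over two-component cat states is the standard quantum limit $N$. For three components and $N\geq40$, we prove that the optimum is exactly $2N-\frac32+\sqrt{(N-2)^2-\frac74}$, which is less than $3N$. Four components attain $N(N+2)/3$, the largest value allowed for any state, for every integer or half-integer $s\geq3$. For each of these spins, three components fail even in a limit. Finally, for any positive definite weighting of the three parameters, four components attain the optimal weighted Cram\'er--Rao bound exactly and without an ancilla, once $s$ exceeds an explicit threshold.
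\end{abstract}
\maketitle

\section{Introduction}

Entanglement allows $N$ two-level particles to resolve a phase with an uncertainty $1/N$, the Heisenberg limit, whereas independent particles are restricted to the standard quantum limit $1/\sqrt N$. Superpositions of spin coherent states, or spin cat states, are among the simplest probes with this advantage. Their robustness and readout were studied in Refs.~\cite{Huang2015,Huang2018}, and their quantum Fisher information (QFI) in Refs.~\cite{Maleki,MSZ}. Saidi, El Hadfi, Slaoui and Ahl Laamara \cite{Saidi} gave the quantum Cram\'er--Rao bound of a two-component cat of arbitrary spin $s=N/2$ for each of the generators $S_x$, $S_y$ and $S_z$. They found that antipodal components reach the Heisenberg limit $1/(2s)$. In these works one generator acts at a time, and it is known in advance.

In vector magnetometry and in the alignment of reference frames, all three components of a rotation are unknown. The best probes are then the second-order anticoherent states \cite{Zimba,KD,GJ}. Many have been constructed from point-group symmetries \cite{BDGM,GJ}, and the smallest has been prepared with four photons \cite{Ferretti}. Among cat states, Baumgratz and Datta \cite{BD} superposed three Greenberger--Horne--Zeilinger (GHZ) states, that is, six coherent states, and obtained the exact optimum when $N$ is a multiple of eight. Hou \emph{et al.}\ \cite{Hou} found the optimum for unequal weights. They attain it with three GHZ states entangled with an ancillary qutrit, while their six-component probe without an ancilla attains it as $N\to\infty$. Related superpositions appear in recent work on state preparation \cite{Ho}, and four-component compass states have been studied for their sub-Planck structure \cite{Akhtar}. To our knowledge, neither the least number of components needed for optimality nor the best precision possible with fewer components has been determined.

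To state the problem, let a pure probe evolve under $\exp[i(\zeta_xS_x+\zeta_yS_y+\zeta_zS_z)]$, with $\boldsymbol\zeta$ near zero. After $\nu$ repetitions, any locally unbiased estimator obeys \cite{Helstrom}
\begin{equation}
{\rm Cov}(\hat{\boldsymbol\zeta})\geq\frac1\nu F^{-1},\qquad
F_{ab}=4\big(\re\av{S_aS_b}-\av{S_a}\av{S_b}\big).
\label{qcrb}
\end{equation}
For pure states this bound is attainable when all $\av{[S_a,S_b]}$ vanish \cite{Matsumoto}, that is, when $\av{\mathbf S}=0$. Let $\lambda_1\geq\lambda_2\geq\lambda_3$ be the eigenvalues of $F$. The bound on the least well determined component of $\boldsymbol\zeta$ is $\Delta\zeta=(\nu\lambda_3)^{-1/2}$. The Casimir identity gives
\begin{equation}
\Tr F=N(N+2)-4|\av{\mathbf S}|^2,\qquad\text{so that}\qquad \lambda_3\leq\frac{N(N+2)}3 .
\label{trace}
\end{equation}
We call the last value the three-axis Heisenberg limit. It is reached exactly when $\av{\mathbf S}=0$ and $F$ is isotropic, which is the definition of second-order anticoherence.

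In this paper we study the supremum $\Lambda_k(N)$ of $\lambda_3$ over all superpositions of at most $k$ coherent states, with arbitrary positions and complex amplitudes. Our main result is
\begin{equation}
\begin{aligned}
\Lambda_2(N)&=N &&(N\geq3),\\
\Lambda_3(N)&=2N-\tfrac32+\sqrt{(N-2)^2-\tfrac74} &&(N\geq40),\\
\Lambda_4(N)&=\tfrac13N(N+2) &&(N\geq6),
\end{aligned}
\label{main}
\end{equation}
together with $\Lambda_3(N)<N(N+2)/3$ for every $N\geq5$. Section~\ref{review} recalls spin coherent states and prepares two tools. Section~\ref{few} treats two and three components. Section~\ref{four} constructs optimal four-component probes for equal and unequal weights, and Section~\ref{closing} contains our closing remarks. The two longer derivations are given in the appendices.

\section{A short review of spin coherent states and their correlations}\label{review}

We realize the spin $s$ on the symmetric subspace of $N=2s$ qubits, with $S_a=\frac12\sum_i\sigma_a^{(i)}$. The Dicke state $\ket{D_j}$ has $j$ qubits in $\ket1$ and the eigenvalue $s-j$ of $S_z$. A spin coherent state \cite{Arecchi} is
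\begin{equation}
\ket Z=\ket z^{\otimes N},\qquad \ket z=\cos\tfrac\theta2\ket0+e^{i\varphi}\sin\tfrac\theta2\ket1 ,
\end{equation}
and $\ket{z^\perp}$ denotes a unit vector orthogonal to $\ket z$. A $k$-component cat is a normalized state $\ket\psi=\sum_{j=1}^kc_j\ket{Z_j}$ with distinct points $z_j$ on the Bloch sphere. Some $c_j$ may vanish. With $g_{ij}=\langle z_i\ket{z_j}$, an operator $B$ on two qubits has the mean value
\begin{equation}
\av B=\sum_{i,j}\bar c_ic_j\,g_{ij}^{N-2}\,\bra{z_iz_i}B\ket{z_jz_j}.
\label{mean}
\end{equation}

As in Ref.~\cite{BD}, the matrix $F$ depends only on the two-qubit reduced state $\rho_2$:
\begin{equation}
F_{ab}=N\delta_{ab}+N(N-1)\av{\sigma_a\otimes\sigma_b}-N^2\av{\sigma_a}\av{\sigma_b}.
\label{Fab}
\end{equation}
For a $2\times2$ matrix $A$, put $T(A)=\av{A^\dagger\otimes A}$. For a unit vector $\bn$, with $\sigma_\bn=\bn\cdot\boldsymbol\sigma$, and any real $\gamma$, Eq.~\eqref{Fab} rearranges to
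\begin{equation}
\bn\cdot F\bn=N-(N-1)\gamma^2+N(N-1)\,T(\sigma_\bn-\gamma)-\big[N\av{\sigma_\bn}-(N-1)\gamma\big]^2 .
\label{id}
\end{equation}
Our first tool turns high sensitivity along every axis into inequalities that are linear in $\rho_2$.

\begin{lemma}\label{crit}
Suppose that $\lambda_3>\Lambda$, and let $\kappa=(\Lambda-N)/[N(N-1)]$. Then every complex matrix $A=a_0+\mathbf a\cdot\boldsymbol\sigma$ with $\mathbf a\neq0$ satisfies
\begin{equation}
T(A)>|a_0|^2/N+\kappa|\mathbf a|^2 .
\label{test}
\end{equation}
\end{lemma}
\begin{proof}
A Hermitian $A$ with $\mathbf a\ne0$ is a real multiple of some $\sigma_\bn-\gamma$, so the claim follows from Eq.~\eqref{id}. A real multiple of the identity satisfies the non-strict inequality. In general write $A=B+iC$ with $B,C$ Hermitian. Exchange symmetry gives $T(A)=T(B)+T(C)$, and the right side of \eqref{test} splits in the same way.
\end{proof}

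One choice of $A$ will recur. Suppose that the Bloch vectors of all components have the same projection $\gamma$ on $\bn$. Then $h=\sigma_\bn-\gamma$ satisfies
\begin{equation}
\bra{z_j}h\ket{z_j}=0,\qquad \|h\ket{z_j}\|^2=1-\gamma^2\leq1,\qquad |\bra{z_i}h\ket{z_j}|^2\leq1-|g_{ij}|^2 .
\label{plane}
\end{equation}
Thus only interference terms contribute to $T(h)$. Any three points lie in a plane, so such an $h$ exists whenever $k\leq3$.

Interference can be large when components nearly coincide, since the $c_j$ are then unbounded. Our second tool controls this. For three points, and $\{i,j,l\}=\{1,2,3\}$, write
\begin{equation}
x_l=|g_{ij}|^2,\qquad y_l=1-x_l ,
\end{equation}
and define
\begin{equation}
H(x,x')=\sum_{\substack{a,b\geq0\\ a+b\leq N-2}}x^a x'^{\,b},\qquad
\delta_N(q)=(1-q)^{N-1}\big[1+(N-1)q\big].
\end{equation}
Here $\delta_N(q)$ is the probability of at most one success in $N$ independent trials with success probability $q$.

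\begin{lemma}\label{dist}
The distance $d_l$ from $\ket{Z_l}$ to the span of $\ket{Z_i}$ and $\ket{Z_j}$ satisfies $d_l^2\geq y_iy_jH(x_i,x_j)$. This lower bound is at least $1-\delta_N(q)$ if $y_i,y_j\geq q$, with equality when $y_i=y_j=q$.
\end{lemma}
\begin{proof}
We use an elimination measurement, in the spirit of unambiguous discrimination with several copies \cite{Chefles}. Measure the qubits one after another in the basis $\{z_i,z_i^\perp\}$ until $z_i^\perp$ occurs. Continue in the basis $\{z_j,z_j^\perp\}$, and accept if $z_j^\perp$ occurs. Acceptance is an orthogonal projector that annihilates $\ket{Z_i}$ and $\ket{Z_j}$. Its probability in $\ket{Z_l}$ is therefore at most $d_l^2$, and this probability equals $y_iy_jH(x_i,x_j)$. It is also the probability that two geometric waiting times, with success probabilities $y_j$ and $y_i$, add up to at most $N$. Hence it increases with $y_i$ and $y_j$, and it equals $1-\delta_N(q)$ when both are $q$.
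\end{proof}

\section{Phase estimation with two- and three-component cat states}\label{few}

\subsection{Metrological performance of two components}

The GHZ state along $\bn$ has $F=N\,I+N(N-1)\bn\bn^{T}$ for $N\geq3$, and thus reaches $\Delta\zeta=1/(2s)$ along that axis. Separate bounds for $S_x$, $S_y$ and $S_z$ say little about joint estimation. For $\bn=(1,1,1)/\sqrt3$, all three diagonal entries of $F$ equal $N(N+2)/3$, and yet $\lambda_3=N$. No other pair of coherent states improves this last value.

\begin{theorem}\label{two}
For $N\geq3$, every two-component cat has $\lambda_2\leq3N-2$ and $\lambda_3\leq N$. Both bounds are sharp. In particular, $\Lambda_2(N)=N$.
\end{theorem}
\begin{proof}
After a rotation and a choice of phases,
\begin{equation}
\ket{z_{1,2}}=\cos\alpha\ket0\pm\sin\alpha\ket1,\qquad g=\cos2\alpha\geq0,\qquad p=1-g^2>0 .
\label{pair}
\end{equation}
Let $\ket\chi=c_1\ket{Z_1}+c_2\ket{Z_2}$, not necessarily normalized, and put $W=-\bar c_1c_2\,g^{N-2}p$. For any $h$ satisfying \eqref{plane},
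\begin{equation}
\bra\chi h\otimes h\ket\chi\leq2|W|,\qquad
\|\chi\|^2\geq N|W|+\frac{2g^2}{p}\big(|W|-\re W\big).
\label{W}
\end{equation}
The first inequality follows from Eqs.~\eqref{mean} and \eqref{plane}. The second is trivial if $g=0$. Otherwise, combine
\[
\|\chi\|^2=|c_1|^2+|c_2|^2-\frac{2g^2}p\re W,\qquad |c_1|^2+|c_2|^2\geq\frac{2|W|}{p}\,g^{2-N},
\]
with $g^{2-N}=(1-p)^{1-s}\geq1+(s-1)p=g^2+sp$.

Now let $\|\chi\|=1$. The two Bloch vectors have equal projections on every $\bn$ in the $yz$ plane. For these axes Eq.~\eqref{W} gives $T(h)\leq2/N$, and Eq.~\eqref{id} gives $\bn\cdot F\bn\leq3N-2$. The min--max principle yields $\lambda_2\leq3N-2$. Moreover,
\[
T(\sigma_y)=2\re W,\qquad T(\sigma_z-g)=-2p\re W .
\]
One of these is nonpositive, so $\lambda_3\leq N$ by Eq.~\eqref{id}. The GHZ state attains this value. As $\alpha\to0$ with $c_2=-c_1$, the cat tends to $\ket{D_1}$, which has $\lambda_2=3N-2$.
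\end{proof}

\subsection{Metrological performance of three components}

For $N\geq4$ consider the states
\begin{equation}
\ket{\psi_\varepsilon}=\sqrt{1-\varepsilon}\,\ket{D_1}+\sqrt\varepsilon\,\ket{D_N}.
\label{ext}
\end{equation}
They are limits of three-component cats, since $\ket{D_1}$ is a limit of two-component cats and $\ket{D_N}$ is coherent. The two Dicke indices differ by at least three, so $F$ is diagonal, with
\begin{equation}
F_{xx}=F_{yy}=N+2(N-1)(1-\varepsilon),\qquad F_{zz}=4\varepsilon(1-\varepsilon)(N-1)^2 .
\label{Fext}
\end{equation}
Let $\varepsilon_*$ be the smaller root of $F_{xx}=F_{zz}$. The common value there is
\begin{equation}
\Lambda_*=N+2(N-1)(1-\varepsilon_*)=2N-\tfrac32+\sqrt{(N-2)^2-\tfrac74}=3N-\tfrac72+O(1/N).
\label{star}
\end{equation}

\begin{theorem}\label{three}
(a) For $N\geq4$ we have $\Lambda_3(N)\geq\Lambda_*$, with equality for $N=4$ and for all $N\geq40$.

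(b) For every $N\geq5$ we have $\Lambda_3(N)<N(N+2)/3$.
\end{theorem}

The lower bound in (a) follows from Eq.~\eqref{ext} by continuity. For $N=4$ it equals $8$ and meets the bound \eqref{trace}. The upper bound for $N\geq40$ is proved in Appendix~\ref{AppA}. We prove (b) here, using two facts that are also needed there.

First, the Bloch vectors obey $|\bn_1+\bn_2+\bn_3|^2\geq0$, and $x_l=(1+\bn_i\cdot\bn_j)/2$. Therefore
\begin{equation}
\max_l x_l\geq\tfrac14 .
\label{quarter}
\end{equation}
Second, finding two qubits in $z_i^\perp$ and $z_j^\perp$ eliminates two components, so
\begin{equation}
w_l:=\bra{z_i^\perp z_j^\perp}\rho_2\ket{z_i^\perp z_j^\perp}=|c_l|^2y_iy_j .
\label{w}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{three}(b)]
Let $R_l=\bra{z_l^\perp}\rho_2\ket{z_l^\perp}$ be the operator left on the second qubit when the first is projected on $z_l^\perp$. With $c_i'=c_i\langle z_l^\perp\ket{z_i}$,
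\[
R_l=\sum_{a,b\in\{i,j\}}c'_a\bar c'_b\,g_{ba}^{N-2}\ket{z_a}\bra{z_b},\qquad
\det R_l=|c'_ic'_j|^2\,(1-x_l^{N-2})\,y_l .
\]
Since $w_iw_j=|c_i'c_j'|^2y_l^2$, every three-component cat satisfies
\begin{equation}
\det R_l=w_iw_j\,\Sigma(x_l),\qquad \Sigma(x)=1+x+\dots+x^{N-3}.
\label{det}
\end{equation}
The amplitudes no longer appear. Both sides are continuous functions of $\rho_2$ and of the three points, even where points coincide.

Suppose that $\Lambda_3(N)=N(N+2)/3$. By compactness, a maximizing sequence has a subsequence along which the states and the three points converge. The limit satisfies Eq.~\eqref{det} and saturates Eq.~\eqref{trace}. By Eq.~\eqref{Fab}, it has $\av{\sigma_a}=0$ and $\av{\sigma_a\otimes\sigma_b}=\delta_{ab}/3$, so $\rho_2=(I+{\rm SWAP})/6$. Then $R_l=(I+\ket{z_l^\perp}\bra{z_l^\perp})/6$ and $w_l=(1+x_l)/6$. Equation~\eqref{det} becomes
\begin{equation}
(1+x_i)(1+x_j)\,\Sigma(x_l)=2\qquad(l=1,2,3).
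\end{equation}
Thus $\Sigma(x_l)/(1+x_l)$ does not depend on $l$. For $N\geq5$ the function $\Sigma(x)/(1+x)$ is strictly increasing on $[0,1]$, so $x_1=x_2=x_3$. By Eq.~\eqref{quarter}, the left side is then at least $\frac{25}{16}\cdot\frac{21}{16}=\frac{525}{256}>2$, a contradiction.
\end{proof}

\section{Quantum phase estimation via four-component $s$-spin cat states}\label{four}

\subsection{Equal sensitivity for the generators $S_x$, $S_y$ and $S_z$}

\begin{theorem}\label{iso}
For every integer or half-integer $s\geq3$, there is a four-component cat with
\begin{equation}
\av{\mathbf S}=0,\qquad F=\tfrac43s(s+1)\,I=\tfrac13N(N+2)\,I .
\label{opt}
\end{equation}
No cat with fewer components, and no limit of such cats, has this property. For $s=2$ the least number of components is three.
\end{theorem}

We place three components on a circle of latitude and one at a pole. The Dicke indices are then multiples of three. Restricting the Dicke support is a standard way to cancel low moments \cite{BDGM}. What must be shown is that the remaining conditions can be met with only four coherent states.

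\begin{proof}
Throughout, $j$ runs over the multiples of three in $[0,N]$. Let $P_j$ be a probability distribution with $P_j=C\binom Njr^j$ for $j\geq3$, where $C,r>0$. Then
\begin{equation}
\ket\psi=\sum_j\sqrt{P_j}\ket{D_j}
=\frac{\sqrt C}3\sum_{l=0}^2\Big(\ket0+\sqrt r\,e^{2\pi il/3}\ket1\Big)^{\otimes N}
+\big(\sqrt{P_0}-\sqrt C\big)\ket0^{\otimes N}
\label{tet}
\end{equation}
has at most four components. The mean values of $S_\pm$, $S_\pm^2$ and $S_\pm S_z$ vanish, where $S_\pm=S_x\pm iS_y$. Hence $F$ is diagonal and $F_{xx}=F_{yy}$. By Eq.~\eqref{trace}, it suffices to have $\av{S_z}=0$ and $F_{zz}=N(N+2)/3$, that is,
\begin{equation}
\sum_jjP_j=\frac N2,\qquad \sum_jj^2P_j=\frac N2\,f,\qquad f=\frac{2N+1}3 .
\label{moments}
\end{equation}
For $N=4$, take $(P_0,P_3)=(\frac13,\frac23)$ with $r^3=\frac12$ and $C=\frac13$. The last term of Eq.~\eqref{tet} then vanishes, leaving three components. For $N=6$, take $(P_0,P_3,P_6)=(\frac29,\frac59,\frac29)$ with $r=2$.

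Let $N\geq7$, and let $a_j\propto\binom Njr^j$ be normalized over all our indices, including $j=0$. Write $\mu=\sum_jja_j$. The ratio $\sum_jj^2a_j/\mu$ is continuous in $r$. It tends to $3$ as $r\to0$ and to $3\lfloor N/3\rfloor$ as $r\to\infty$. Since $3<f<3\lfloor N/3\rfloor$, we can fix $r$ so that this ratio is $f$. The choice
\begin{equation}
P_j=\frac N{2\mu}\,a_j\quad(j\geq3),\qquad P_0=1-\sum_{j\geq3}P_j
\end{equation}
satisfies Eq.~\eqref{moments}. It is a probability distribution provided that $\mu\geq N/2$.

To check this, set $a_j=0$ for $j>N$ and note that, for $j\leq N-1$,
\[
(j+3)a_{j+3}=(N-j)\,\vartheta_j\,a_j,\qquad \vartheta_j=r^3\frac{(N-j-1)(N-j-2)}{(j+1)(j+2)} .
\]
The sequence $\vartheta_j$ is nonincreasing. Chebyshev's sum inequality, with weights $(N-j)a_j$, gives
\[
\sum_j(N-j)a_j\;\sum_jj(j+3)a_{j+3}\;\leq\;\sum_jj(N-j)a_j\;\sum_j(j+3)a_{j+3}.
\]
This reads $(N-\mu)(f-3)\mu\leq(N-f)\mu^2$. Therefore
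\[
\mu\geq\frac{N(f-3)}{N-3}=\frac{N(2N-8)}{3(N-3)}\geq\frac N2\qquad(N\geq7).
\]
Minimality follows from Theorem~\ref{three}(b) for $N\geq6$, and from Theorem~\ref{two} for $N=4$.
\end{proof}

Since $\av{\mathbf S}=0$, the bound \eqref{qcrb} is attainable, and each component of the rotation is estimated with
\begin{equation}
\Delta\zeta=\frac{\sqrt3}{2\sqrt{\nu\,s(s+1)}} .
\end{equation}
The omitted spins $s=\frac12,1,\frac32,\frac52$ are known to have no second-order anticoherent state at all \cite{BM}. For integer spin, a superposition with full tetrahedral symmetry is optimal by the symmetry criterion of Ref.~\cite{GJ}. No pure state of half-integer spin has this symmetry, whereas Eq.~\eqref{tet} covers both cases.

\subsection{Arbitrary weights for the three generators}

Let $G$ be a positive definite weight matrix. The Cauchy--Schwarz inequality and Eq.~\eqref{trace} give the bound of Hou \emph{et al.}\ \cite{Hou}, which in our normalization is
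\begin{equation}
\nu\Tr\big[G\,{\rm Cov}(\hat{\boldsymbol\zeta})\big]\geq\Tr(GF^{-1})\geq\frac{(\Tr\sqrt G)^2}{N(N+2)} .
\label{weighted}
\end{equation}
The second inequality is an equality when $F=N(N+2)\sqrt G/\Tr\sqrt G$. Any symmetric matrix of trace $N(N+2)$ can be written as $N\,I+N(N-1)M$ with $\Tr M=1$.

\begin{theorem}\label{aniso}
Let $M$ be a real symmetric $3\times3$ matrix with $\Tr M=1$ and least eigenvalue $m>0$. If
\begin{equation}
(s-1)\,m\geq5+2\ln(1/m),
\label{thr}
\end{equation}
then some four-component cat has exactly $\av{\mathbf S}=0$ and $F=N\,I+N(N-1)M$.
\end{theorem}

The proof is in Appendix~\ref{AppB}. To saturate Eq.~\eqref{weighted}, take
\begin{equation}
M=\frac1{N-1}\Big[(N+2)\frac{\sqrt G}{\Tr\sqrt G}-I\Big].
\end{equation}
Its least eigenvalue tends to a positive constant as $N$ grows. For every $G$, condition \eqref{thr} therefore holds for all sufficiently large $N$. At each such finite $N$, four coherent states reach the same bound as the ancilla-assisted probe of Ref.~\cite{Hou}. Three cannot do so for large $N$, since $\Tr(GF^{-1})$ is then at least a constant times $1/N$, by Theorem~\ref{three}(a).

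\section{Closing remarks}\label{closing}

The precision of a spin cat for a general rotation has a threshold in the number of its components. With two components, some axis is always at or below the standard quantum limit in QFI. A third component improves the worst-axis QFI by a factor that tends to three, and leaves it linear in $N$. A fourth reaches the ultimate limit exactly. For example, at $s=20$ the three optima in Eq.~\eqref{main} are $40$, about $116.5$, and $560$. The reason is geometric: three points lie in a plane, and along its normal any QFI beyond the standard quantum limit must come from interference between overlapping components.

These statements concern local estimation with one pure, noiseless probe. Alternating between three different GHZ probes also gives an optimal average QFI matrix, but it requires three preparations. For $5\leq N\leq39$ we have proved $\Lambda_*\leq\Lambda_3(N)<N(N+2)/3$. This settles the least number of components, but the exact value of $\Lambda_3(N)$ in that range remains open.

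\medskip
\noindent\textbf{Data availability statement:} All results are analytical, and no data were generated.

\appendix

\section{The optimal quantum Fisher information of three-component cat states}\label{AppA}

We prove that $\Lambda_3(N)\leq\Lambda_*$ for $N\geq40$. At $\varepsilon=1/(N+1)$, Eq.~\eqref{Fext} gives $F_{zz}=4N(N-1)^2/(N+1)^2>3N>F_{xx}$. Hence
\begin{equation}
\varepsilon_*<\frac1{N+1},\qquad \eta:=1-\varepsilon_*>\frac{N}{N+1}\geq\frac{40}{41},\qquad
\kappa:=\frac{\Lambda_*-N}{N(N-1)}=\frac{2\eta}N .
\label{const}
\end{equation}
Suppose that a three-component cat has $\lambda_3>\Lambda_*$. Order its points so that
\[
p:=y_3\;\leq\;q:=y_2\;\leq\;y_1 .
\]
Let $h$ be the operator of Eq.~\eqref{plane}. Lemma~\ref{crit} gives $T(h)>\kappa$.

We also apply that lemma to $A=\ket{z_i^\perp}\bra{z_j^\perp}$. Here $|a_0|^2=x_l/4$ and $|\mathbf a|^2=(2-x_l)/4$, while exchange symmetry gives $T(A)=w_l$. With Eq.~\eqref{w},
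\begin{equation}
w_l=|c_l|^2y_iy_j>\frac{\eta\,(3+y_l)}{4N}.
\label{wlow}
\end{equation}
We reach a contradiction separately for $q\leq\frac13$ and $q>\frac13$.

\subsection{The case $q\leq1/3$}

We first show that the components cannot be very close. Normalization gives $|c_1|d_1\leq1$. By Lemma~\ref{dist} and the monotonicity of $H$,
\[
w_1=|c_1|^2pq\leq\frac1{H(1-q,1-q)} .
\]
The function $(1+\xi)e^{-\xi}$ decreases for $\xi\geq0$ and bounds $\delta_N(y)$ at $\xi=(N-1)y$. So
\begin{equation}
\delta_N(y)\leq5.875\,e^{-4.875}<0.045\qquad(5/N\leq y\leq1).
\label{delta}
\end{equation}
If $q\leq5/N$, then $H(1-q,1-q)\geq H(1-\frac5N,1-\frac5N)\geq0.955N^2/25$. This gives $w_1<0.66/N$, whereas Eq.~\eqref{wlow} gives $w_1>0.73/N$. Hence $q>5/N$, and Lemma~\ref{dist} yields $d_3^2>0.955$.

The Gram determinant of the three coherent states equals both $d_1^2(1-x_1^N)$ and $d_3^2(1-x_3^N)$. Therefore $d_1^2\geq0.955\,(1-e^{-Np})$. Inserting $w_1\leq pq/d_1^2$ in Eq.~\eqref{wlow}, and using $y_1\geq q$, we find
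\[
\frac{Np}{1-e^{-Np}}>0.955\,\eta\,\frac{3+q}{4q}\geq0.955\cdot\frac{40}{41}\cdot\frac52>2.32>\frac2{1-e^{-2}} .
\]
The function $\xi/(1-e^{-\xi})$ is increasing, so $p>2/N$.

We can now bound the interference terms. Equations~\eqref{mean} and \eqref{plane} give
\[
T(h)\leq2\sum_{i<j}|c_ic_j|\,x_l^{s-1}y_l,\qquad 1\geq\sum_j|c_j|^2-2\sum_{i<j}|c_ic_j|\,x_l^s .
\]
Since $1/\kappa\leq s+\frac12$, it follows that
\begin{equation}
0>1-\frac{T(h)}\kappa\geq\sum_j|c_j|^2-2\sum_{i<j}|c_ic_j|\,\Phi(y_l),\qquad \Phi(y)=(1+sy)\,e^{-(s-1)y}.
\label{form}
\end{equation}
The function $\Phi$ decreases for $y\geq1/s$. We have $p>1/s$, $y_1\geq q>2.5/s$ and $s\geq20$, so
\[
\Phi(p)\leq2e^{-0.95}<0.774,\qquad \Phi(y_1)\leq\Phi(q)\leq3.5\,e^{-2.375}<0.326 .
\]
Completing the square in $|c_3|$ shows that the right side of Eq.~\eqref{form} is at least
\[
\big(1-0.774-2\cdot0.326^2\big)\big(|c_1|^2+|c_2|^2\big)\geq0 .
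\]
This is a contradiction.

\subsection{The case $q>1/3$}

Write $\ket\psi=\ket\chi+c_3\ket{Z_3}$, and use the coordinates \eqref{pair} and the quantity $W$ for the pair $z_1,z_2$. By Eq.~\eqref{quarter}, $g^2=x_3\geq\frac14$. Put
\begin{equation}
\varepsilon=|c_3|^2,\qquad v=1-q,\qquad b=\sqrt{\delta_{N-2}(q)},\qquad X=2b\sqrt\varepsilon\,\|\chi\|,\qquad \Delta=|W|-\re W\geq0 .
\end{equation}

\emph{Cross terms.} For any two-qubit operator $B$,
\begin{equation}
\big|\bra{Z_3}B\ket\chi\big|\leq b\,\big\|B^\dagger\ket{z_3z_3}\big\|\,\|\chi\| .
\label{cross}
\end{equation}
Indeed, contracting the first two qubits of $\ket\chi$ with $\bra{z_3z_3}B$ leaves a vector in the span of $\ket{z_1}^{\otimes(N-2)}$ and $\ket{z_2}^{\otimes(N-2)}$. By Lemma~\ref{dist} for $N-2$ qubits, the projection of $\ket{z_3}^{\otimes(N-2)}$ on this span has norm at most $b$.

Taking $B=I$ gives $1\geq\|\chi\|^2+\varepsilon-X\geq(1-b^2)\|\chi\|^2$. Use Eq.~\eqref{W}, with $2g^2/p\geq\frac23$, and $\varepsilon_*=1-N\kappa/2$. We obtain
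\begin{equation}
\varepsilon-\varepsilon_*\leq X-N\Big(|W|-\frac\kappa2\Big)-\frac23\Delta .
\label{B1}
\end{equation}
Taking $B=h\otimes h$ and using Eqs.~\eqref{plane} and \eqref{W} gives $\kappa<T(h)\leq2|W|+X$. Thus
\begin{equation}
|W|-\frac\kappa2>-\frac X2 .
\label{B2}
\end{equation}

\emph{A second test operator.} Let $t=\varepsilon_*+1/[2(N-1)]$, so that $0<t<0.04$. For the state $\psi_{\varepsilon_*}$, the axis $z$ and $\gamma=1-2t$, the final square in Eq.~\eqref{id} vanishes. In this state
\[
T\big(\ket1\bra1-t\big)=\varepsilon_*(1-2t)-t\kappa+t^2,\qquad \ket1\bra1-t=-\tfrac12(\sigma_z-\gamma),
\]
and $F_{zz}=\Lambda_*$. Equation~\eqref{id} therefore becomes the identity
\begin{equation}
t^2-\frac{(\frac12-t)^2}N=\frac\kappa4+t\kappa-\varepsilon_*(1-2t).
\label{tid}
\end{equation}

Return to $\psi$, and choose $\ket{z_{1,2}^\perp}=\mp\sin\alpha\ket0+\cos\alpha\ket1$. Define
\[
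A_0=\ket{z_1^\perp}\bra{z_2^\perp},\qquad A=A_0-gt,\qquad
E=g(A_0+A_0^\dagger)=\ket{z_1^\perp}\bra{z_1^\perp}+\ket{z_2^\perp}\bra{z_2^\perp}-p .
\]
Then $T(A)=\varepsilon y_1q-t\av E+g^2t^2$. The operator $E$ has norm at most $2$. Its relevant matrix elements are
\[
\bra{z_1}E\ket{z_1}=\bra{z_2}E\ket{z_2}=0,\qquad \bra{z_1}E\ket{z_2}=-pg,\qquad \bra{z_3}E\ket{z_3}=y_1+q-p .
\]
Together with Eq.~\eqref{cross}, they give
\[
\av E\geq2g^2\re W+\varepsilon(y_1+q-p)-2X .
\]
Since $q>t$ and $y_1\leq1$, we have $y_1q-t(y_1+q)\leq1-2t-(1-t)v$. With $\beta=1-2t+tp$, it follows that
\begin{equation}
T(A)\leq\varepsilon\beta-\varepsilon(1-t)v-2tg^2\re W+2tX+g^2t^2 .
\end{equation}
On the other hand, Lemma~\ref{crit} gives
\[
T(A)>\frac{g^2(\frac12-t)^2}N+\frac{\kappa(1+p)}4 .
\]
Combining these two bounds with Eq.~\eqref{tid} and $g^2=1-p$ yields
\begin{equation}
\varepsilon(1-t)v<\beta(\varepsilon-\varepsilon_*)-tg^2(2\re W-\kappa)+2tX+p\Big[\varepsilon_*(1-t)-\frac\kappa2\Big].
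\end{equation}
The last bracket is negative, because $\kappa/2>1/(N+1)>\varepsilon_*$. Drop it and insert Eq.~\eqref{B1}:
\[
\varepsilon(1-t)v<(\beta+2t)X-(\beta N+2tg^2)\Big(|W|-\frac\kappa2\Big)-\Big(\frac23\beta-2tg^2\Big)\Delta .
\]
As $1-2t\leq\beta\leq1-t$, we have $\beta+2t\leq2$, $0<\beta N+2tg^2\leq N$ and $\frac23\beta>2tg^2$. Equation~\eqref{B2} now gives
\begin{equation}
\varepsilon(1-t)v<\Big(2+\frac N2\Big)X=(N+4)\,b\sqrt\varepsilon\,\|\chi\| .
\label{last}
\end{equation}

\emph{The contradiction.} If $v=0$, then $b=0$ and Eq.~\eqref{last} reads $0<0$. Otherwise, square it and use three facts. First, $\varepsilon>3\eta/(4Nq)$ by Eq.~\eqref{wlow}. Second, $\|\chi\|^2\leq1/(1-b^2)$. Third, $b^2=v^{N-3}[1+(N-3)q]$, which is less than $10^{-3}$. We obtain
\begin{equation}
0.67<\frac34\,\eta\,(1-t)^2(1-b^2)<N(N+4)^2\,q\,(1-q)^{N-5}\big[1+(N-3)q\big].
\end{equation}
The right side decreases with $q$ on $[\frac13,1)$, since its logarithmic derivative is at most $2/q-(N-5)/(1-q)<0$. It is therefore at most
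\[
\frac19N^2(N+4)^2\Big(\frac23\Big)^{N-5}.
\]
This expression decreases for $N\geq40$ and is less than $0.24$ at $N=40$. The contradiction completes the proof of Theorem~\ref{three}(a).\hfill$\square$

\section{Four-component cat states with a prescribed quantum Fisher information matrix}\label{AppB}

We prove Theorem~\ref{aniso}. After a rotation, $M={\rm diag}(m_1,m_2,m_3)$, with $m\leq\frac13$. Consider parameters $(\tau,\xi_1,\xi_2)$ in the box
\begin{equation}
|\tau|\leq\frac m8,\qquad |\xi_1-m_1|\leq\frac m4,\qquad |\xi_2-m_2|\leq\frac m4 .
\end{equation}
Then $\xi_1,\xi_2\geq3m/4$ and $\xi_3:=1-\xi_1-\xi_2\geq m/2$. Define
\begin{equation}
\omega=\frac{\xi_1+\xi_3}{1+\xi_3},\qquad
\cos\theta=\sqrt{\frac{\xi_3(1-\omega)}\omega},\qquad
\cos\theta'=-\sqrt{\frac{\xi_3\,\omega}{1-\omega}} .
\end{equation}
Direct substitution gives $\omega\geq\xi_1$, $1-\omega\geq\xi_2$, and
\begin{equation}
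\omega\sin^2\theta=\xi_1,\qquad(1-\omega)\sin^2\theta'=\xi_2,\qquad
\omega\cos\theta+(1-\omega)\cos\theta'=0,\qquad\cos\theta-\cos\theta'\geq2\sqrt{\xi_3}.
\label{geo}
\end{equation}
Take $\ket{z_{1,2}}=\cos\frac\theta2\ket0\pm\sin\frac\theta2\ket1$ and $\ket{z_{3,4}}=\cos\frac{\theta'}2\ket0\pm i\sin\frac{\theta'}2\ket1$, and form the unnormalized state
\begin{equation}
\ket\Psi=\sqrt{\frac{\omega+\tau}2}\,\big(\ket{Z_1}+\ket{Z_2}\big)+\sqrt{\frac{1-\omega-\tau}2}\,\big(\ket{Z_3}+\ket{Z_4}\big).
\end{equation}
Its Dicke amplitudes are real and are supported on even indices. Hence $\av{S_x}=\av{S_y}=0$ and $F$ is diagonal. On the symmetric subspace $\sum_a\sigma_a\otimes\sigma_a=I$. By Eq.~\eqref{Fab}, it therefore suffices to find a common zero of the continuous functions
\[
f_0=\bra\Psi\sigma_z\otimes I\ket\Psi,\qquad f_1=\bra\Psi\sigma_x\otimes\sigma_x-m_1\ket\Psi,\qquad f_2=\bra\Psi\sigma_y\otimes\sigma_y-m_2\ket\Psi .
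\]

By Eq.~\eqref{geo}, the diagonal terms in the expansion \eqref{mean} contribute, respectively,
\begin{equation}
\tau(\cos\theta-\cos\theta'),\qquad \xi_1-m_1+\tau\sin^2\theta,\qquad \xi_2-m_2-\tau\sin^2\theta' .
\label{diag}
\end{equation}
For $i\neq j$, the squared overlaps $|g_{ij}|^2$ are $\cos^2\theta$, $\cos^2\theta'$ and $(1-\xi_3)/2$. All are at most $1-3m/4$. The amplitudes satisfy $\sum_j|c_j|^2=1$, so $\sum_{i\neq j}|c_ic_j|\leq3$, and the three operators have norm at most $2$. By Eq.~\eqref{thr}, the remaining terms of each $f_i$ add up in modulus to at most
\begin{equation}
6\,e^{-3m(s-1)/4}\leq6\,e^{-15/4}\,m^{3/2}<0.15\,m^{3/2}.
\end{equation}
The same estimate for the identity operator shows that $\Psi\neq0$.

On the faces $\tau=\pm m/8$, the first expression in \eqref{diag} has the sign of $\tau$ and modulus at least $m^{3/2}/(4\sqrt2)>0.17\,m^{3/2}$. On the faces $\xi_i=m_i\pm m/4$, the corresponding expression has the sign of $\xi_i-m_i$ and modulus at least $m/8>0.15\,m^{3/2}$. Thus each of $f_0,f_1,f_2$ is negative on one face of the box and positive on the opposite face, with a different pair of faces for each function. The Poincar\'e--Miranda theorem \cite{Kulpa} states that continuous functions with this property have a common zero in the box. Normalizing $\Psi$ at that zero proves Theorem~\ref{aniso}.\hfill$\square$

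\end{document}
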